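\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\e{{\mathbf{e}}}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title{An Elementary Bound for Exponential Sums Related to Pseudoprimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banks, Garaev, Luca and Shparlinski proved that exponential sums with
the quotients
$$
h_g(n)=\frac{g^{n-1}-1}{P(n)},
$$
taken over composite $n\le N$, are $O(N/\sqrt{\log N}\,)$. Here $g\ge2$
is fixed and $P(n)$ is the greatest prime factor of $n$. We give a short
proof, valid for a wider range of frequencies. It needs neither the
large sieve nor sum-product estimates, and about the distribution of
primes it uses only the bounds of Chebyshev and Mertens.
\end{abstract}

\section{Introduction}

Write $P(n)$ for the greatest prime factor of $n$, with the convention
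$P(1)=1$, and let $\e(x)=\exp(2\pi ix)$. Given integers $g\ge 2$ and
$a\ne0$, we set
$$
h_g(n)=\frac{g^{n-1}-1}{P(n)}\mand
S_g(a;N)=\sum_{\substack{n\le N\\ n~\mathrm{composite}}}\e(ah_g(n)).
$$
Every \emph{Fermat pseudoprime} $n\le N$ to base $g$ contributes $1$ to
this sum. Even so, the fractional parts $\{h_g(n)\}$ are \emph{uniformly
distributed}. This follows from the main theorem of Banks, Garaev, Luca
and Shparlinski~\cite[Theorem~1]{BGLS}, which states that, for fixed $g$
and $\eps>0$,
\begin{equation}
\label{eq:BGLS}
S_g(a;N)\ll\frac{N}{\sqrt{\log N}}\qquad\text{whenever}\qquad
\log|a|\le\exp\left((\log N)^{1-\eps}\right).
\end{equation}
Our aim is to prove~\eqref{eq:BGLS} in a simpler way. At no extra cost
we obtain it in the larger range $\log|a|\le N^{1/(8\log\log N)}$ (see
Theorem~\ref{thm:S}).

If $n=pm$ with $p=P(n)>g$, then $h_g(n)$ differs from $(g^{m-1}-1)/p$ by
an integer. In~\cite{BGLS}, the resulting sums over $m$ are estimated by
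three methods, according to the size of $p$. Below $N^{1/2}$, where the
condition $P(m)\le p$ matters, the tool is the large sieve inequality of
Garaev and Shparlinski~\cite{GarShp}, supported by the Titchmarsh bound
and by the work of Indlekofer and Timofeev~\cite{IT} on divisors of
shifted primes. Between $N^{1/2}$ and $N^{3/4}$, it is a bound for short
exponential sums that comes from the sum-product theorem
(see~\cite{BGK}). Above $N^{3/4}$, it is a mean value argument with two
applications of the H\"older inequality and a counting result of
Postnikov. The large sieve inequality has since been strengthened
in~\cite{CKS,Gar}, but these versions still require the sum over $m$ to
be longer than $p$, so they bear only on the first range.

Here one estimate, Lemma~\ref{lem:Bilinear}, covers all three ranges. We
put the sum over $m$ outside and apply the Cauchy inequality. This
removes the condition on $P(m)$ and leaves unweighted sums modulo
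products $pq$ of two primes. Those sums are needed only on average over
$p$ and $q$, and on average they are controlled by a single moment. The
bound for this moment rests on the fact that a nonzero integer has few
prime divisors.

The individual devices are known. Shifting the variable, taking a high
moment, and averaging over the modulus by counting prime divisors of
sums of powers of $g$ are the ideas behind~\cite[Lemma~9]{BGLS}, which
is the closest earlier argument. It belongs to a method developed by
Korobov, Karatsuba and others; compare also~\cite[Theorem~5.5]{KS}.
Chang, Kerr and Shparlinski~\cite{CKS} pass to moduli $pq$ by duality,
and then apply a sum-product bound of Bourgain and Chang. What we add is
the observation that, after this passage, a reduced form of the
elementary argument already suffices throughout. No result from these
papers is used in our proof.

Implied constants in the symbols $O$ and $\ll$ depend at most on $g$,
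except in~\eqref{eq:BGLS}, where they may also depend on $\eps$. The
letters $p,q$ are reserved for primes and $m,n$ for positive integers,
and $\log$ is the natural logarithm. Since our bounds are trivial for
bounded $N$, we always take $N$ to be sufficiently large in terms
of~$g$.

\section{Preliminary Results}

\subsection{Arithmetic Estimates}

For $V\ge2$, let $\cP_V$ be the set of primes in $(V,2V]$. The
\emph{Chebyshev bound} $\pi(x)\ll x/\log x$ gives
\begin{equation}
\label{eq:Cheb}
\#\cP_V\ll\frac{V}{\log V}\mand
\sum_{p\in\cP_V}\frac1p\ll\frac1{\log V}.
\end{equation}
As all these primes are at least $3$, for each integer $D\ne0$ we have
\begin{equation}
\label{eq:Div}
\#\{p\in\cP_V~:~p\mid D\}\le\log|D|.
\end{equation}

The following standard statement disposes of the extreme values of
$P(n)$. Put
$$
Q=N^{1/(4\log\log N)}\mand Z=N\exp\left(-\sqrt{\log N}\,\right).
$$

\begin{lemma}
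\label{lem:Extreme}
All but $O(N/\sqrt{\log N}\,)$ integers $n\le N$ satisfy $Q<P(n)\le Z$.
\end{lemma}

\begin{proof}
We use \emph{Rankin's method} (see~\cite[Chapter~III.5]{Ten}) with the
exponent $s=1-1/\log Q\ge3/4$. We have $N^s=N(\log N)^{-4}$, and
$p^{-s}\le3/p$ for $p\le Q$. By the \emph{Mertens formula}
$\sum_{p\le Q}1/p=\log\log Q+O(1)$, the number of $n\le N$ with
$P(n)\le Q$ is therefore at most
$$
N^s\prod_{p\le Q}(1-p^{-s})^{-1}
\ll\frac{N}{(\log N)^4}\exp\Biggl(\,\sum_{p\le Q}\frac3p\Biggr)
\ll\frac{N}{\log N}.
$$
The interval $(Z,N]$ is covered by $O(\sqrt{\log N}\,)$ intervals
$(V,2V]$ with $V\ge Z$. By~\eqref{eq:Cheb}, each of them contains $P(n)$
for only $O(N/\log N)$ integers $n\le N$.
\end{proof}

\subsection{Estimates for Exponential Sums}

For a positive integer $H$, define
$$
F(x)=\frac1H\sum_{h=1}^H\e(g^hx).
$$
We first bound a high moment of $F$ over fractions with denominator
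$pq$.

\begin{lemma}
\label{lem:Moment}
Let $V\ge2$, and let $H,k$ be positive integers with $(H/k^2)^k\ge V^2$.
Then
$$
\sum_{\substack{p,q\in\cP_V\\ p\ne q}}\ \sum_{\lambda=0}^{pq-1}
\left|F\left(\frac{\lambda}{pq}\right)\right|^{2k}\ll H^2V^2,
$$
with an implied constant that does not depend on $k$.
\end{lemma}

\begin{proof}
By orthogonality, and since $pq\le4V^2$, the sum is at most $4V^2$ times
the average, over $(h_1,\ldots,h_{2k})\in\{1,\ldots,H\}^{2k}$, of the
number of pairs $p,q\in\cP_V$ for which $pq$ divides
$$
D=g^{h_1}+\cdots+g^{h_k}-g^{h_{k+1}}-\cdots-g^{h_{2k}}.
$$
We show that this average is $O(H^2)$.

The hypothesis gives $k\le H$, so $|D|\le kg^H\le g^{2H}$. If $D\ne0$,
then by~\eqref{eq:Div} there are at most $(2H\log g)^2$ such pairs.

To count the tuples with $D=0$, note that in any representation
$n=g^{h_1}+\cdots+g^{h_k}$ a largest term lies in $[n/k,n]$. There are
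at most $1+\log_2k\le k$ choices for its value and $k$ for its position.
Removing it and using induction on $k$, we find that $n$ has at most
$(k!)^2\le k^{2k}$ representations. Hence the proportion of tuples with
$D=0$ is at most $k^{2k}H^{-k}\le V^{-2}$. There are at most $4V^2$
pairs $p,q$ altogether, so these tuples add at most $4$ to the average.
\end{proof}

We now come to the main estimate.

\begin{lemma}
\label{lem:Bilinear}
Suppose that $R=\min\{V,N/V\}\ge\exp(\sqrt{\log N}\,)$, and that $a\ne0$
is an integer with $\log|a|\le V^{1/2}$. Then
$$
T=\sum_{m\le N/V}\Biggl|\,\sum_{\substack{p\in\cP_V\\ p\le N/m}}
\e\left(\frac{a(g^{m-1}-1)}{p}\right)\Biggr|\ll\frac{N}{(\log R)^2}.
$$
\end{lemma}

\begin{proof}
Put
$$
M=N/V,\qquad H=\left\lfloor R^{1/9}\right\rfloor,\qquad
k=\left\lceil\frac{4\log V}{\log H}\right\rceil,\qquad
\delta=H^{-1/(2k)}.
$$
Since $k\ll\log N$, the lower bound on $R$ gives $k^4\le H$ for large
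$N$. Thus $(H/k^2)^k\ge H^{k/2}\ge V^2$, and Lemma~\ref{lem:Moment}
applies.

We use the \emph{Cauchy inequality} in $m$, expand the square, and
discard the factor $\e(a/q-a/p)$, which does not depend on $m$. This
gives
\begin{equation}
\label{eq:Cauchy}
T^2\le M\sum_{p,q\in\cP_V}|\sigma(p,q)|,
\end{equation}
where
$$
\sigma(p,q)=\sum_{m\le N/\max\{p,q\}}\e(x_m)\mand
x_m=\frac{a(q-p)g^{m-1}}{pq}.
$$

Call the pair $(p,q)$ \emph{exceptional} if $p=q$ or if $p$ divides the
nonzero integer
$$
A=ag\prod_{j=1}^{H^4}(g^j-1).
$$
As $H^9\le V$, we have $\log|A|\ll V^{1/2}+H^8\ll V/H$.
By~\eqref{eq:Div}, there are $O(V^2/H)$ exceptional pairs. Since
$|\sigma(p,q)|\le M$, they contribute $O(MV^2/H)$ to the sum
in~\eqref{eq:Cauchy}.

Now let $(p,q)$ be any other pair. Replacing $x_m$ by $x_{m+h}=g^hx_m$
shifts the range of summation, and so changes $\sigma(p,q)$ by at most
$2h$. Averaging over $h=1,\ldots,H$, we obtain
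$$
|\sigma(p,q)|\le2H+\sum_{m\le M}|F(x_m)|
\le2H+\delta M+H\sum_{m\le M}|F(x_m)|^{2k}.
$$
The second inequality holds because $|F(x)|>\delta$ implies
$H|F(x)|^{2k}>1\ge|F(x)|$.

Since $p\nmid(q-p)A$, any $H^4$ consecutive numerators $a(q-p)g^{m-1}$
are distinct modulo $p$, hence also modulo $pq$. Each fraction
$\lambda/(pq)$ is therefore congruent to $x_m$ modulo $1$ for at most
$\lceil M/H^4\rceil\le2M/H^4$ values $m\le M$. Using also $H\le M/H$, we
get
$$
|\sigma(p,q)|\le\frac{2M}{H}+\delta M+\frac{2M}{H^3}
\sum_{\lambda=0}^{pq-1}
\left|F\left(\frac{\lambda}{pq}\right)\right|^{2k}.
$$
We sum this over the pairs that are not exceptional, by means
of~\eqref{eq:Cheb} and Lemma~\ref{lem:Moment}. As $MV=N$, it follows
from~\eqref{eq:Cauchy} that
$$
T^2\ll N^2\left(\frac1H+\frac{\delta}{(\log V)^2}\right).
$$
Finally, $k\le5\log V/\log H$, and $\exp(-t)\le t^{-2}$ for $t>0$, so
$$
\delta=\exp\left(-\frac{\log H}{2k}\right)
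\le\frac{4k^2}{(\log H)^2}\le\frac{100(\log V)^2}{(\log H)^4}.
$$
Hence $T^2\ll N^2(\log H)^{-4}\ll N^2(\log R)^{-4}$.
\end{proof}

\section{Exponential Sums with $h_g(n)$}

\begin{theorem}
\label{thm:S}
Let $g\ge2$ be an integer. Uniformly over the integers $a\ne0$ with
$\log|a|\le N^{1/(8\log\log N)}$, we have
$$
S_g(a;N)\ll\frac{N}{\sqrt{\log N}},
$$
with an implied constant depending on $g$ alone.
\end{theorem}

\begin{proof}
Put $L=\sqrt{\log N}$ and $V_j=2^jQ$, and let $J$ be the largest integer
with $V_J\le Z$. Adding the terms with $n=1$ or $n$ prime changes
$S_g(a;N)$ by $O(N/\log N)$. Thus, by Lemma~\ref{lem:Extreme},
$$
S_g(a;N)=\sum_{j=0}^JW_j+O(N/L),\qquad\text{where}\qquad
W_j=\sum_{\substack{n\le N\\ V_j<P(n)\le2V_j}}\e(ah_g(n)).
$$
Since $\log Q\ge L$ and $\log(N/Z)=L$, for $0\le j\le J$ we have
\begin{equation}
\label{eq:Vj}
\log V_j\ge L+j\log2\mand\log(N/V_j)\ge L+(J-j)\log2.
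\end{equation}
Also $\log|a|\le Q^{1/2}\le V_j^{1/2}$, so Lemma~\ref{lem:Bilinear}
applies to every $V=V_j$.

Fix $j$, let $V=V_j$, and write each $n$ occurring in $W_j$ as $n=pm$
with $p=P(n)$. If $P(m)>V$, then $n$ is divisible by a product of two
primes from $\cP_V$, possibly equal. By~\eqref{eq:Cheb}, the number of
such $n$ is at most
$$
\sum_{p,q\in\cP_V}\frac{N}{pq}\ll\frac{N}{(\log V)^2}.
$$
The remaining $n$ correspond bijectively to the pairs $(m,p)$ with
$P(m)\le V$, $p\in\cP_V$ and $pm\le N$. As $p>Q>g$ and
$n-1=m(p-1)+(m-1)$, \emph{Fermat's little theorem} gives
$g^{n-1}\equiv g^{m-1}\pmod p$. Therefore
$$
W_j=\sum_{\substack{m\le N/V\\ P(m)\le V}}\
\sum_{\substack{p\in\cP_V\\ p\le N/m}}
\e\left(\frac{a(g^{m-1}-1)}{p}\right)
+O\left(\frac{N}{(\log V)^2}\right).
$$
In absolute value, the double sum is at most the sum $T$ of
Lemma~\ref{lem:Bilinear}, whence
$$
W_j\ll\frac{N}{(\log V_j)^2}+\frac{N}{(\log(N/V_j))^2}.
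$$
Summing over $j$ with the help of~\eqref{eq:Vj}, we conclude that
$$
\sum_{j=0}^J|W_j|\ll N\sum_{i=0}^\infty\frac1{(L+i\log2)^2}\ll\frac NL,
$$
which proves the theorem.
\end{proof}

For each $\eps>0$, we have $(\log N)^{1-\eps}\le\log N/(8\log\log N)$
once $N$ is large in terms of $\eps$. For smaller $N$, the
bound~\eqref{eq:BGLS} is trivial. Thus Theorem~\ref{thm:S}
contains~\eqref{eq:BGLS} in full.

\section{Open Questions}

By~\cite[Theorem~2]{BGLS}, the maximum of $|S_g(a;N)|$ over
$1\le a\le\log N$ is at least a constant multiple of $N/\log N$. Our
argument does not narrow the gap between this and the upper bound. The
obstacle is the set of $n$ with $P(n)>Z$: there $\log M\le\sqrt{\log N}$,
and the factor $\delta$ in the proof of Lemma~\ref{lem:Bilinear} is no
longer small. It would be interesting to find enough cancellation in
this range to show that $S_g(a;N)=o(N/\sqrt{\log N}\,)$, even for fixed
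$a$.

\end{document}
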